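\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\e}{\mathbf e}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}

\begin{document}
\title{On hypergeometric denominators and the $p$-adic digits of quadratic irrationals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the primes that occur in the denominators of a hypergeometric series with parameters in a quadratic field. This question is governed by the $p$-adic digits of a quadratic irrational, and the existing density formulas assume that these digits are normal. Our first main result is an unconditional substitute: for any $\theta<\frac13$ and almost all split primes $p$, the first $(\log p)^\theta$ digits of a given quadratic irrational, divided by $p$, behave like independent uniform random variables. We use this to show that, up to a sparse set, the primes at which a series ${}_nF_{n-1}$ with such parameters is integral form an explicit union of arithmetic progressions. Almost every other split prime occurs in the denominators to a power at least $(\log p)^\theta$. In particular, this determines the density of the primes dividing the denominators of every irreducible ${}_2F_1$ with rational coefficients and irrational parameters. We end with the consequence for vector-valued modular forms.
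\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{s:intro}

The denominators of a power series say a good deal about the function that it represents. By Eisenstein's theorem, only finitely many primes occur in the denominators of an algebraic series. By the theorem of Calegari--Dimitrov--Tang \cite{CDT}, which settled a question of Atkin--Swinnerton-Dyer \cite{ASD}, a modular form with integer coefficients on a finite index subgroup of $\mathrm{SL}_2(\ZZ)$ is a congruence form. Hypergeometric series are the usual testing ground for statements of this kind, and the first thing one wants to know about such a series is which primes divide its denominators.

For rational parameters this is well understood. The basic criteria go back to Dwork \cite{Dwork} and Christol \cite{Christol}. Franc--Gannon--Mason \cite{FGM} showed that the unbounded primes of a series ${}_2F_1$ form, with finitely many exceptions, a union of arithmetic progressions; see \cite{FGGPT}, \cite{FHN} and \cite{CF} for formulas and for higher order. All of this rests on the periodicity of the $p$-adic expansion of a rational number.

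A hypergeometric series can have rational coefficients without having rational parameters. Apart from reducible cases, the Gauss series of this kind are
\begin{equation}
\label{eq:gauss}
{}_2F_1\bigl(a+b\sqrt D,\,a-b\sqrt D;\,c;\,z\bigr),\qquad a,b,c\in\QQ,\quad b\neq0,
\end{equation}
where $D$ is an integer that is not a square. Their denominators depend on the $p$-adic digits of $b\sqrt D$. The first digit is equidistributed as $p$ varies, by the theorems of Duke--Friedlander--Iwaniec \cite{DFI} and T\'oth \cite{Toth}, and this allowed Hong--Wang \cite{HongWang} to decide when only finitely many primes occur. The first digit does not determine the density of the primes that occur, since any digit can put $p$ into a denominator. Franc--Heisz--Nardone \cite{FHN} found explicit progressions of primes at which \eqref{eq:gauss} is bounded, and showed that these give the exact density if the digits satisfy a $p$-adic version of Borel's normality conjecture \cite{Borel}. They also asked what happens for series of higher order.

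In the present paper we prove a normality theorem for almost all primes, and we use it in place of that conjecture. Fix a quadratic irrational $\xi$ and a number $\theta<\frac13$. Theorem \ref{t:digits} says that the first $J=\floor{(\log X)^\theta}$ digits of $\xi\in\QQ_p$, divided by $p$ and read to any fixed precision, pass any given statistical test whose probability of failure is exponentially small in $J$. The number of exceptional primes $p\le X$ is at most $Xe^{-cJ}$. In particular every block occurs with the expected frequency (Corollary \ref{c:normal}).

In Section \ref{s:hyper} we attach to each irreducible ${}_nF_{n-1}$ with parameters in a quadratic field a computable set $B$ of congruence classes. The key result there is Theorem \ref{t:main}: the series is integral at every large prime in these classes, while all but $O(X\exp(-(\log X)^\theta))$ of the other split primes $p\le X$ occur in some denominator to a power at least $(\log p)^\theta$. Inert primes are easy to handle, and it follows that the primes dividing no denominator have a natural density, which is a computable rational number (Corollary \ref{c:density}). We also show that for \emph{each} large split prime, membership in $B$ decides $p$-adic boundedness for almost all of the series obtained by scaling the irrational parts of the parameters (Theorem \ref{t:scaling}). Section \ref{s:gauss} makes these results explicit for \eqref{eq:gauss}, and Section \ref{s:modular} transfers them to modular forms.

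The proof of the digit theorem begins as in Hooley's work \cite{Hooley63} on the first digit, by writing a small multiple of $p$ as $a^2-Db^2$. Reciprocity then turns the $j$th digit into a rational function of $a$ modulo $b^{2j-1}$. The resulting exponential sums are much too short to be completed. However, if $b$ has a small factor $b_0$, then along progressions of difference $b/b_0$ the phase is a polynomial plus a function of small period. Vinogradov's mean value theorem is insensitive to the periodic part, and it requires only that the leading coefficient of the polynomial be well distributed. That follows from Weil's bound. The use of a $p$-adic Taylor expansion to produce a polynomial phase goes back to Postnikov \cite{Postnikov}. Our saving is polynomial in $1/j$ in the exponent, so we can treat many more than $\log\log X$ digits at once. For this reason we can afford to forget that $p$ is prime. Digits to a varying composite base have been discussed by Wang \cite{Wang}, in connection with Hooley's theorem \cite{Hooley64} on roots of polynomial congruences.

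Two limitations should be stated. We control a growing but finite number of digits, so we do not prove that one given series is unbounded at almost all split primes outside $B$. That part of the conjecture in \cite{FHN} requires infinitely many digits at a single prime, and it remains open. Also, our method does not treat parameters that generate a field of degree greater than two.

\section{Notation and basic estimates}
\label{s:basic}

The letters $p$ and $\ell$ denote primes, $v_p$ is the $p$-adic valuation, and $\e(x)=e^{2\pi ix}$. For real $x$, let $\{x\}\in[0,1)$ and $\langle x\rangle\in(0,1]$ be the representatives of $x$ modulo $1$. For $r\in\QQ_\ell$, let $\{r\}_\ell$ be the element of $\ZZ[1/\ell]\cap[0,1)$ with $r-\{r\}_\ell\in\ZZ_\ell$. The map $r\mapsto\{r\}_\ell$ is additive modulo $1$, and
\begin{equation}
\label{eq:reciprocity}
r\equiv\sum_\ell\{r\}_\ell\pmod 1\qquad(r\in\QQ),
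\end{equation}
since the difference of the two sides is integral at every prime.

\begin{dfn}
For $\xi\in\QQ_p$ and $j\ge1$, put $x_j(\xi)=\{\xi/p^j\}_p$. For $\xi\in\ZZ_p$, let $\tau_j(\xi)$ be the least nonnegative residue of $\xi$ modulo $p^j$.
\end{dfn}

If $\xi\in\ZZ_p$, then $x_j(\xi)=\tau_j(\xi)/p^j$, and the digit of $p^{j-1}$ in $\xi$ is $\floor{p\,x_j(\xi)}$. Thus $x_j(\xi)$ is the $j$th digit divided by $p$, with an error less than $1/p$.

We use the following explicit form of Vinogradov's mean value theorem; see \cite[Chapter VI, Theorem 1]{Karatsuba}.

\begin{thm}[Vinogradov]
\label{t:vinogradov}
Let $k\ge2$, $t\ge1$ and $V\ge1$ be integers, and put $s=kt$. The number $J_{s,k}(V)$ of solutions of
\[
u_1^i+\dots+u_s^i=u_{s+1}^i+\dots+u_{2s}^i\qquad(1\le i\le k)
\]
in integers $1\le u_1,\dots,u_{2s}\le V$ satisfies
\[
J_{s,k}(V)\le s^{6s}(2k)^{4(k+1)s}\,V^{2s-\frac12k(k+1)\left(1-(1-1/k)^t\right)}.
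\]
\end{thm}

It is essential below that the coefficients $c_u$ in the next lemma are arbitrary.

\begin{lem}
\label{l:bilinear}
Let $k\ge2$, $t=\lceil k\log(k+1)\rceil$ and $s=kt$. Let $\cA$ be a set with at most $N$ elements, and for $a\in\cA$ let $\omega_1(a),\dots,\omega_k(a)$ be real numbers such that
\begin{equation}
\label{eq:spread}
\Bigl|\sum_{a\in\cA}\e(h\omega_k(a))\Bigr|\le\frac N{sV^k}\qquad\text{for all integers }1\le h\le sV^k.
\end{equation}
Then for any complex numbers $c_u$ with $|c_u|\le1$,
\[
\sum_{a\in\cA}\Bigl|\sum_{u=1}^Vc_u\,\e\bigl(\omega_1(a)u+\dots+\omega_k(a)u^k\bigr)\Bigr|\le k^{O(k)}NV^{1-1/(4t)},
\]
with an absolute implied constant.
\end{lem}
\begin{proof}
Put $f(\omega)=\sum_uc_u\e(\omega_1u+\dots+\omega_ku^k)$ and
\[
T(\omega_k)=\int_{[0,1]^{k-1}}|f(\omega)|^{2s}\,d\omega_1\cdots d\omega_{k-1}.
\]
The frequencies of $f^s$ in the variable $\omega_i$ lie between $1$ and $sV^i$. Cauchy's inequality and Parseval's identity in the first $k-1$ variables therefore give
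\[
|f(\omega)|^{2s}\le s^{k-1}V^{k(k-1)/2}\,T(\omega_k).
\]
Now $T$ is a nonnegative trigonometric polynomial of degree at most $sV^k$, and each of its coefficients is bounded by $\int_0^1T\le J_{s,k}(V)$. By \eqref{eq:spread}, $\sum_aT(\omega_k(a))\le3NJ_{s,k}(V)$. Since $(1-1/k)^t\le1/(k+1)$, the exponent of $V$ in Theorem \ref{t:vinogradov} is at most $2s-k^2/2$. Hence
\[
\sum_{a\in\cA}|f(\omega(a))|^{2s}\le3s^{k-1}s^{6s}(2k)^{4(k+1)s}\,NV^{2s-k/2},
\]
and the lemma follows from H\"older's inequality.
\end{proof}

We will verify \eqref{eq:spread} by means of the next estimate, in which $\bar a$ is the inverse of $a$ modulo $b$.

\begin{lem}
\label{l:weil}
Let $b\ge1$ be squarefree, let $\rho$ and $q$ be coprime to $b$, and let $h,k\ge1$. Let $\cA$ consist of the terms coprime to $b$ in an arithmetic progression with difference $q$ and at most $N$ terms. Then
\[
\Bigl|\sum_{a\in\cA}\e\Bigl(\frac{h\rho\,\bar a^{k+1}}b\Bigr)\Bigr|\le\bigl(N+b(1+\log b)\bigr)\biggl(\frac{4^{(k+2)^3}h}{b}\biggr)^{1/6}.
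\]
\end{lem}
\begin{proof}
Let $S(v)$ be the sum of $\e((h\rho\bar a^{k+1}+va)/b)$ over $a\in(\ZZ/b\ZZ)^\times$. By the Chinese remainder theorem it is a product of sums of the same shape modulo the primes $\ell\mid b$. If $\ell\nmid h$ and $\ell>(k+2)^3$, then Weil's bound \cite{Weil} shows that the factor at $\ell$ has absolute value at most $(k+2)\sqrt\ell\le\ell^{5/6}$. At the other primes, whose product is at most $4^{(k+2)^3}h$, we use the trivial bound $\ell$. Thus $|S(v)|\le b\,(4^{(k+2)^3}h/b)^{1/6}$.

The sum in the lemma equals $b^{-1}\sum_{v\bmod b}S(v)\sum_a\e(-va/b)$, where $a$ now runs over the whole progression. Since $q$ is coprime to $b$, the absolute values of the inner geometric sums add up to at most $N+b(1+\log b)$.
\end{proof}

\section{The digits of a quadratic irrational}
\label{s:digits}

Let $K=\QQ(\sqrt D)$, where $D$ is an integer that is not a square. By a \emph{split place} $\fp$ above $p$ we mean an embedding $K\to\QQ_p$. Fix
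\[
\xi=\frac{r_0+r_1\sqrt D}M,\qquad r_0,r_1,M\in\ZZ,\quad r_1\ne0,\quad M\ge1,
\]
and put $G=2M|Dr_1|$. We write $x_j(\fp)$ for $x_j(\xi)$, computed at $\fp$.

Fix also $0<\theta<\frac13$ and $\eta>0$. In this section $X$ is large in terms of the fixed data, on which implied constants may depend. Put
\begin{gather*}
J=\floor{(\log X)^\theta},\qquad V=\floor{X^{1/(1000J)}},\qquad L=\floor{e^{\eta J}},\\
Z=(1+|D|)L,\qquad Y=Z\sqrt X.
\end{gather*}
The restriction on $\theta$ ensures that
\begin{equation}
\label{eq:sizes}
J^3(\log J)^2=o(\log X).
\end{equation}
In particular $e^{O(J)}=V^{o(1)}$ and $e^{O(J^3)}=X^{o(1)}$.

\begin{dfn}
\label{d:triples}
An integer $b$ is \emph{suitable} if
\begin{enumerate}
\item $X^{2/5}\le|b|\le Y$;
\item the squarefull part $\prod_{\ell^2\mid b}\ell^{v_\ell(b)}$ is at most $V$;
\item $b$ has a prime factor $\lambda$ with $V^2<\lambda\le2V^2$.
\end{enumerate}
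Let $\cT$ be the set of triples of integers $(a,b,\mu)$ such that $|a|\le Y$, $b$ is positive and suitable, $0<|\mu|\le Z^2$, and
\[
\nu=\frac{a^2-Db^2}\mu
\]
is an integer coprime to $Gb$. Such a triple \emph{represents} the split place $\fp$ if $\nu=p>X^{9/10}$ and $a\equiv b\sqrt D\pmod{p\ZZ_p}$.
\end{dfn}

A triple represents at most one place. There are at most $2Z^2Y$ pairs $(b,\mu)$, so $|\cT|\le6Z^4X$.

\begin{lem}
\label{l:cover}
All but $O(XL^{-1}\log X)$ of the split places with $p\le X$ are represented by a triple in $\cT$.
\end{lem}
\begin{proof}
We may assume that $p>X^{9/10}$. By the pigeonhole principle there is a nonzero pair $(a',b')$ with $|a'|,|b'|<\sqrt p$ and $a'\equiv b'\sqrt D\pmod p$. Then $a'^2-Db'^2=\mu'p$ with $0<|\mu'|\le1+|D|$. The pair determines $\fp$: the integer $\mu'p$ has only one prime factor above $X^{9/10}$, and the congruence determines the embedding. For $1\le i\le L$ put
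\[
a=ia'+Db',\qquad b=a'+ib',\qquad\mu=\mu'(i^2-D).
\]
Then $a-b\sqrt D=(a'-b'\sqrt D)(i-\sqrt D)$, so $a\equiv b\sqrt D\pmod p$ and $a^2-Db^2=\mu p$. Moreover $|a|,|b|\le Y<p$ and $0<|\mu|\le Z^2$. If $b$ is suitable, then one of $(a,b,\mu)$ and $(-a,-b,\mu)$ represents $\fp$. It therefore suffices to count the integer pairs $(a',b')$ in the square $[-\sqrt X,\sqrt X]^2$ for which none of the numbers $a'+ib'$ is suitable.

The reciprocals of the squarefull numbers above $V$ have sum $O(V^{-1/2})$. Hence condition (1) or (2) fails for $O(X^{2/5}+YV^{-1/2})$ integers $|b|\le Y$. Each of these has the form $a'+ib'$ for $O(L\sqrt X)$ pairs, which gives $O(X/L)$ pairs in all.

For condition (3) we use Tur\'an's variance argument. Let $\lambda$ run over the primes in $(V^2,2V^2]$, and put $\sigma=\sum1/\lambda\gg1/\log X$. Let $n(a',b')$ be the number of pairs $(i,\lambda)$ with $\lambda\mid a'+ib'$. Each such condition defines a lattice of index $\lambda$. Two distinct conditions $(i,\lambda)$ and $(i',\lambda')$ together define a lattice of index $\lambda\lambda'$; when $\lambda=\lambda'$ this is because $0<|i-i'|<\lambda$. The proportion of the square lying in any one of these lattices differs from the reciprocal of the index by $O(V^4/\sqrt X)$. The mean of $(n-L\sigma)^2$ over the square is therefore at most
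\[
L\sigma+O(L^2V^8/\sqrt X)\ll L\sigma.
\]
So the proportion of pairs with $n=0$ is $O(1/(L\sigma))$, as required.
\end{proof}

Next we express the digits by a formula that makes sense whether or not $\nu$ is prime. For $(a,b,\mu)\in\cT$ and $1\le j\le J$, define
\begin{equation}
\label{eq:R}
R_j=\frac1{M\nu^j}\Biggl(r_0+\frac{r_1a}b\sum_{i=0}^{j-1}\binom{2i}i\Bigl(\frac{-\mu\nu}{4Db^2}\Bigr)^i\Biggr),\qquad
y_j=-\sum_{\ell\mid Gb}\{R_j\}_\ell .
\end{equation}

\begin{lem}
\label{l:formula}
If $(a,b,\mu)$ represents $\fp$, then for $1\le j\le J$ the distance between $x_j(\fp)$ and $y_j$ in $\RR/\ZZ$ is at most $X^{-1/3}$.
\end{lem}
\begin{proof}
Put $z=\mu p/(Db^2)\in p\ZZ_p$, so that $(a/b)^2=D(1+z)$. The $p$-adic number
\[
\frac ab(1+z)^{-1/2}=\frac ab\sum_{i\ge0}\binom{2i}i\Bigl(\frac{-z}4\Bigr)^i
\]
has square $D$ and is congruent to $\sqrt D$ modulo $p$, so it equals $\sqrt D$. The terms with $i\ge j$ are divisible by $p^j$. Hence $\xi/p^j-R_j\in\ZZ_p$, and $x_j(\fp)=\{R_j\}_p$. Every prime other than $p$ in the denominator of $R_j$ divides $Gb$, so \eqref{eq:reciprocity} gives $x_j(\fp)\equiv R_j+y_j\pmod1$. Finally, as a real number,
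\[
|R_j|\le\frac{|r_0|+|r_1|JYZ^{2J}}p\le X^{-2/5+o(1)}.\qedhere
\]
\end{proof}

The following estimate is the heart of the paper.

\begin{prop}
\label{p:weyl}
Fix $H\ge1$. Let $h_2,\dots,h_J$ be integers, not all zero, with $|h_j|\le H$. Let $b>0$ be suitable and let $0<|\mu|\le Z^2$. Then for $X$ large,
\[
\Bigl|\sum_{a:\,(a,b,\mu)\in\cT}\e(h_2y_2+\dots+h_Jy_J)\Bigr|\le Y\exp\Bigl(-\frac{c_0\log X}{J^2\log J}\Bigr),
\]
where $c_0>0$ is an absolute constant.
\end{prop}
\begin{proof}
Call the sum $S$. Let $d\ge2$ be the largest index with $h_d\ne0$, and put $k=2d-2$. We regard $\nu$ and $R=-\sum_jh_jR_j$ as rational functions of $a$. Since $D$ is not a square, $\nu$ does not vanish at any integer.

\emph{Step 1: splitting the modulus.} Let $\lambda$ be as in Definition \ref{d:triples}. Let $b_1$ be the product of the primes that divide $b$ exactly once and do not divide $G\mu\lambda h_d\binom{2d-2}{d-1}$, and write $b=b_0b_1$. Then $b_1$ is squarefree and coprime to $G\mu b_0$, and
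\[
V^2<\lambda\le b_0\le V\cdot GZ^2\cdot2V^2\cdot4^JH\le V^4.
\]
In particular $X^{1/3}\le b_1\le Y/V^2$.

For $a\in\ZZ$, put $\psi(a)=\e\bigl(\sum_{\ell\mid Gb_0}\{R(a)\}_\ell\bigr)$ if $\nu(a)$ is an integer coprime to $Gb_0$, and put $\psi(a)=0$ otherwise. Put also $\Phi(a)=\sum_{\ell\mid b_1}\{R(a)\}_\ell$. If $\ell\mid b_1$, then $\nu(a)$ is an $\ell$-adic unit exactly when $\ell\nmid a$. Therefore
\begin{equation}
\label{eq:S}
S=\sum_{\substack{|a|\le Y\\ \gcd(a,b_1)=1}}\psi(a)\,\e(\Phi(a)).
\end{equation}

\emph{Step 2: $\psi$ has a small period.} Put $E=M(4|D|)^{d-1}b_0^{k+1}$ and $q=|\mu|GE$. Then $q$ is coprime to $b_1$, and $q\le V^{9J}$. Suppose that $a\equiv a'\pmod q$. Then $\nu(a)-\nu(a')\in GE\ZZ$, so $\psi(a)$ and $\psi(a')$ vanish together. By \eqref{eq:R}, $Eb_1^{k+1}R$ is a polynomial in $a$ and $1/\nu$ with integer coefficients. If $\psi(a)\ne0$ and $\ell\mid Gb_0$, then $\nu(a)$, $\nu(a')$ and $b_1$ are $\ell$-adic units, and it follows that $R(a)-R(a')\in\ZZ_\ell$. Thus $\psi$ is periodic modulo $q$.

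\emph{Step 3: $\Phi$ is a polynomial along progressions.} Let $a$ be coprime to $b_1$, and expand
\[
b^{k+1}R(a+T)=\sum_{i\ge0}c_i(a)T^i\in\QQ[[T]].
\]
Let $\ell\mid b_1$. The polynomial $\nu(a+T)$ is a unit in $\ZZ_\ell[[T]]$, congruent to $(a+T)^2/\mu$ modulo $\ell$. So all $c_i(a)$ lie in $\ZZ_\ell$. After multiplication by $b^{k+1}=b^{2d-1}$, every term coming from \eqref{eq:R} is divisible by $b$, except the one with $j=d$ and $i=d-1$. Hence
\[
\sum_{i\ge0}c_i(a)T^i\equiv\frac{\rho_0}{a+T}\pmod\ell,\qquad
\rho_0=-\frac{h_dr_1\mu^d}{M(-4D)^{d-1}}\binom{2d-2}{d-1}.
\]
By the choice of $b_1$, the number $\rho_0$ is an $\ell$-adic unit. Since $k$ is even, $c_k(a)\equiv\rho_0a^{-k-1}\pmod\ell$.

Now substitute $T=b_1u$ with $u\in\ZZ$. The series converges $\ell$-adically, and after division by $b^{k+1}$ the terms with $i>k$ lie in $\ZZ_\ell$. Summing over $\ell\mid b_1$, we find that
\[
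\Phi(a+b_1u)\equiv\sum_{i=0}^k\omega_i(a)u^i\pmod1,\qquad
\omega_i(a)=\sum_{\ell\mid b_1}\Bigl\{\frac{c_i(a)b_1^i}{b^{k+1}}\Bigr\}_\ell .
\]
Choose an integer $\rho\equiv\rho_0b_0^{-k-1}\pmod{b_1}$. It is coprime to $b_1$ and independent of $a$, and by \eqref{eq:reciprocity},
\begin{equation}
\label{eq:leading}
\omega_k(a)\equiv\frac{\rho\,\bar a^{k+1}}{b_1}\pmod1 .
\end{equation}

\emph{Step 4: shifting.} For $1\le u\le V$, replacing $a$ by $a+b_1u$ in the summand of \eqref{eq:S} changes the sum by at most $2b_1V\le2Y/V$. Averaging over $u$ gives
\begin{equation}
\label{eq:shift}
|S|\le\frac1V\sum_{\substack{|a|\le Y\\ \gcd(a,b_1)=1}}\Bigl|\sum_{u=1}^V\psi(a+b_1u)\,\e\Bigl(\sum_{i=1}^k\omega_i(a)u^i\Bigr)\Bigr|+\frac{2Y}V.
\end{equation}
Let $\cA$ be the set of $a$ in this sum that lie in one class modulo $q$, and put $N=3Y/q$. By Step 2, the numbers $\psi(a+b_1u)$ are the same for all $a\in\cA$.

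Let $s$ and $t$ be as in Lemma \ref{l:bilinear}. Then $sV^k\le V^{2J}$, $k+2\le2J$ and $b_1\le Nq$. For $1\le h\le sV^k$, Lemma \ref{l:weil} and \eqref{eq:leading} give
\begin{align*}
\frac{sV^k}N\Bigl|\sum_{a\in\cA}\e(h\omega_k(a))\Bigr|
&\le V^{2J}\cdot q\log X\cdot\bigl(4^{8J^3}V^{2J}X^{-1/3}\bigr)^{1/6}\\
&\le V^{12J}X^{-1/18+o(1)}.
\end{align*}
This is less than $1$, because $V^J\le X^{1/1000}$. So \eqref{eq:spread} holds. Applying Lemma \ref{l:bilinear} to each of the $q$ classes in \eqref{eq:shift}, we obtain
\[
|S|\le3Yk^{O(k)}V^{-1/(4t)}+2Y/V.
\]
Here $t\ll J\log J$ and $\log V\gg(\log X)/J$, with absolute constants. By \eqref{eq:sizes} the factor $k^{O(k)}=e^{O(J\log J)}$ can be absorbed, and the proposition follows.
\end{proof}

For an integer $g\ge2$, define the word
\[
w(\fp)=\bigl(\floor{g\,x_1(\fp)},\dots,\floor{g\,x_J(\fp)}\bigr)\in\{0,\dots,g-1\}^J.
\]
It records the first $J$ normalized digits of $\xi$ to precision $1/g$.

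\begin{thm}
\label{t:digits}
Let $\xi$ be a real or imaginary quadratic irrational, and fix $g\ge2$, $0<\theta<\frac13$ and $\kappa>0$. Let $X$ be sufficiently large and put $J=\floor{(\log X)^\theta}$. Then for every set $W\subseteq\{0,\dots,g-1\}^J$ with $|W|\le e^{-\kappa J}g^J$,
\[
\#\{\fp\text{ split}:\ p\le X,\ w(\fp)\in W\}\le Xe^{-\kappa J/7}.
\]
\end{thm}
\begin{proof}
Take $\eta=\kappa/6$. Choose a nonnegative trigonometric polynomial $f$ on $\RR/\ZZ$ that is at least $1$ on a neighbourhood of $[0,1/g]$ and has integral at most $e^\eta/g$. Let $H$ be its degree, and let $A$ be the sum of the absolute values of its coefficients. For a word $w=(w_1,\dots,w_J)$, consider the nonnegative function
\[
\Psi_w=\prod_{j=2}^Jf(y_j-w_j/g)
\]
on $\cT$. By Lemma \ref{l:formula}, it is at least $1$ at every triple that represents a place with $w(\fp)=w$. So the number of represented places with this word is at most $\sum_\cT\Psi_w$. We expand the product and apply Proposition \ref{p:weyl} to each nonconstant term. This gives
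\[
\sum_\cT\Psi_w\le6Z^4X\Bigl(\Bigl(\frac{e^\eta}g\Bigr)^{J-1}+A^{J-1}\exp\Bigl(-\frac{c_0\log X}{J^2\log J}\Bigr)\Bigr)\ll Xe^{5\eta J}g^{-J},
\]
where the last step uses \eqref{eq:sizes}. Summing over $w\in W$ gives $O(Xe^{-\eta J})$. By Lemma \ref{l:cover}, there are $O(Xe^{-\eta J}\log X)$ places that are not represented. Since $\log X=e^{o(J)}$, the theorem follows.
\end{proof}

\begin{rmk}
For independent random digits, the expected count in Theorem \ref{t:digits} would be about $Xe^{-\kappa J}/\log X$ when $W$ has the largest permitted size. So the bound has the expected shape, apart from the factor $7$. It is much smaller than the number of primes up to $X$, because $J/\log\log X\to\infty$.
\end{rmk}

\begin{cor}
\label{c:normal}
Fix $\xi$, $g$ and $\theta$ as above, integers $t,Q\ge1$, and $\epsilon>0$. There is a constant $c>0$ such that all but $O(Xe^{-cJ})$ of the split places with $p\le X$ have the following property. For every block $v\in\{0,\dots,g-1\}^t$ and every class modulo $Q$, the number of positions in that class at which $v$ begins in $w(\fp)$ differs from $J/(Qg^t)$ by at most $\epsilon J$.
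\end{cor}
\begin{proof}
Divide a class modulo $Q$ into $t$ classes modulo $Qt$. Within each of these, the blocks of length $t$ are disjoint, so for a uniformly random word they are independent. By Hoeffding's inequality, the words without the stated property make up a proportion at most $e^{-\kappa J}$ of all words, for some $\kappa>0$ and all large $J$. Now apply Theorem \ref{t:digits}.
\end{proof}

\section{Hypergeometric series}
\label{s:hyper}

Let $\alpha_1,\dots,\alpha_n$ and $\beta_1,\dots,\beta_{n-1}$ lie in $K$. Put $\beta_n=1$, which we count as a parameter, and write
\[
F(z)={}_nF_{n-1}(\alpha_i;\beta_k;z)=\sum_{m\ge0}A_mz^m,\qquad
A_m=\frac{(\alpha_1)_m\cdots(\alpha_n)_m}{(\beta_1)_m\cdots(\beta_n)_m},
\]
where $(\gamma)_m=\gamma(\gamma+1)\cdots(\gamma+m-1)$. We say that $F$ is \emph{integral} at a place if all $A_m$ have nonnegative valuation there, and \emph{bounded} if their valuations are bounded below.

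\begin{dfn}
The parameters are \emph{admissible} if no $\beta_k$ lies in $\ZZ_{\le0}$ and no difference $\alpha_i-\beta_k$, with $1\le i,k\le n$, lies in $\ZZ$.
\end{dfn}

The first condition makes $F$ well defined. The second says that the monodromy is irreducible \cite{BH}, and it implies that no $\alpha_i$ is an integer. We assume throughout that the parameters are admissible.

Choose a nonzero rational multiple $\xi$ of $\sqrt D$ such that each parameter has the form
\[
\gamma=r_\gamma+s_\gamma\xi,\qquad r_\gamma\in\QQ,\quad s_\gamma\in\ZZ.
\]
Let $N$ be a positive common multiple of the discriminant of $K$ and the denominators of the $r_\gamma$. Each class in $(\ZZ/N\ZZ)^\times$ is then either \emph{split} or \emph{inert}, according to the behaviour of its primes in $K$. For $u\in(\ZZ/N\ZZ)^\times$, $x\in\RR/\ZZ$ and $0<y\le1$, put
\begin{gather*}
P_\gamma(u,x)=\langle ur_\gamma-s_\gamma x\rangle,\\
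\Delta(u,x,y)=\#\{i:P_{\alpha_i}(u,x)\le y\}-\#\{k:P_{\beta_k}(u,x)\le y\}.
\end{gather*}
Let $\mathcal D$ be the set consisting of the nonintegral parameters and the differences $\alpha_i-\beta_k$. We write its elements as $\delta=r_\delta+s_\delta\xi$ too. Call $x$ \emph{regular} for $u$ if $ur_\delta-s_\delta x\not\equiv0\pmod1$ for all $\delta\in\mathcal D$. Since $\mathcal D$ contains no integer, all but finitely many $x$ are regular.

\begin{dfn}
\label{d:landau}
A class $u\in(\ZZ/N\ZZ)^\times$ is a \emph{Landau class} if $\Delta(u,x,y)\ge0$ for all $x$ regular for $u$ and all $y$. Let $B$ be the set of split classes all of whose powers are Landau classes.
\end{dfn}

Conditions of this type occur in \cite{Christol} and \cite{HongWang}. The ordering of the numbers $P_\gamma(u,x)$ changes at only finitely many rational values of $x$, so $B$ is found by a finite computation.

Put $C=1+2\max_\gamma|r_\gamma|$. In the next two lemmas we work at a split place with $p>\max(N,C)$ and $\xi\in\ZZ_p$. For a parameter $\gamma$, the number of factors of $(\gamma)_m$ divisible by $p^j$ is $\floor{m/p^j}+1$ if $\tau_j(-\gamma)<\tau_j(m)$, and $\floor{m/p^j}$ otherwise. Hence
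\begin{equation}
\label{eq:valuation}
v_p(A_m)=\sum_{j\ge1}\Delta_j(m),
\end{equation}
where
\[
\Delta_j(m)=\#\{i:\tau_j(-\alpha_i)<\tau_j(m)\}-\#\{k:\tau_j(-\beta_k)<\tau_j(m)\}.
\]
Only finitely many terms are nonzero. This is the formula of \cite{FGM} in terms of carries, with the carries sorted by position.

\begin{lem}
\label{l:positions}
Let $j\ge1$, let $u\equiv p^{-j}\pmod N$, and write $P_\gamma=P_\gamma(u,x_j(\xi))$.
\begin{enumerate}
\item If $\gamma$ is an integer, or if $C/p^j<P_\gamma<1-C/p^j$, then $\tau_j(-\gamma)=p^jP_\gamma-r_\gamma$.
\item Suppose that
\begin{equation}
\label{eq:clean}
\delta+z\not\equiv0\pmod{p^j}\quad\text{for all $\delta\in\mathcal D$ and all integers $|z|\le2C$.}
\end{equation}
Then $x_j(\xi)$ is regular for $u$, the formula in (1) holds for every parameter, and $\tau_j(-\alpha_i)<\tau_j(-\beta_k)$ if and only if $P_{\alpha_i}<P_{\beta_k}$. If in addition $u$ is a Landau class, then $\Delta_j(m)\ge0$ for all $m$.
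\end{enumerate}
\end{lem}
\begin{proof}
Take $u$ to be an integer, and let $\delta$ be a parameter or an element of $\mathcal D$. Then
\[
p^j\bigl(ur_\delta-s_\delta x_j(\xi)\bigr)-r_\delta=r_\delta(up^j-1)-s_\delta\tau_j(\xi)
\]
is an integer congruent to $-\delta$ modulo $p^j$. The same is therefore true of $p^jy-r_\delta$, for every real $y\equiv ur_\delta-s_\delta x_j(\xi)\pmod1$. Under either hypothesis of (1), the integer $p^jP_\gamma-r_\gamma$ lies in $[0,p^j)$. This proves (1).

Assume \eqref{eq:clean}, and let $\delta\in\mathcal D$. For every $y$ as above we have $|p^jy-r_\delta|>2C$, and so $|y|>C/p^j$. This gives regularity, and it shows that (1) applies to every parameter. It also gives $p^j|P_{\alpha_i}-P_{\beta_k}|>C>|r_{\alpha_i}-r_{\beta_k}|$, so the two orderings agree. If $u$ is a Landau class, then for each $i$ the $i$th smallest $P_\alpha$ is less than the $i$th smallest $P_\beta$. After renumbering, $\tau_j(-\alpha_i)<\tau_j(-\beta_i)$ for all $i$, and hence $\Delta_j(m)\ge0$.
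\end{proof}

The finitely many numbers $\delta+z$ in \eqref{eq:clean} are nonzero. So \eqref{eq:clean} holds for all large $j$ at a given place, and it holds for all $j$ when $p$ is large.

\begin{lem}
\label{l:badblocks}
Suppose that $u$ is not a Landau class. There are nonempty open intervals $I,I'\subset(0,1)$ and a number $p_1$, depending only on $u$, $N$ and the numbers $r_\gamma$, $s_\gamma$, with the following property. If $p>p_1$ and $\cJ$ is a finite set of indices $j$ satisfying
\[
p^{-j}\equiv u\pmod N,\qquad x_j(\xi)\in I,\qquad x_{j+1}(\xi)\in I',
\]
then $v_p(A_m)\le-|\cJ|$ for some $m$.
\end{lem}
\begin{proof}
Choose a regular $x$ and a number $y$ with $\Delta(u,x,y)<0$. The function $\Delta(u,x,\cdot)$ is a right continuous step function that vanishes at $1$. So we may assume that $y<1$ and that $y$ differs from every $P_\gamma(u,x)$. The functions $P_\gamma(u,\cdot)$ are continuous at regular points. Hence there are an interval $I$ and a number $\epsilon>0$ such that, for all $x'\in I$,
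\[
\Delta(u,x',y)\le-1,\qquad|P_\gamma(u,x')-y|>\epsilon\ \text{ for all }\gamma,
\]
and $\epsilon<P_\gamma(u,x')<1-\epsilon$ for all nonintegral $\gamma$. Take $I'$ to be a small interval about a point that is regular for every class. After shrinking $\epsilon$, we have $\epsilon<P_\gamma(u',x')<1-\epsilon$ for all $x'\in I'$, all classes $u'$ and all nonintegral $\gamma$. Let $p_1=\max(N,(C+1)/\epsilon)$, and put
\[
m=\floor{py}\sum_{j\in\cJ}p^{j-1}.
\]

Let $j\in\cJ$. Then $\tau_j(m)/p^j$ is within $1/p$ of $y$. By Lemma \ref{l:positions}(1), $\tau_j(-\gamma)/p^j$ is within $C/p$ of $P_\gamma(u,x_j(\xi))$. Thus $\Delta_j(m)=\Delta(u,x_j(\xi),y)\le-1$.

Now let $j\notin\cJ$. If no element of $\cJ$ is less than $j$, then $\tau_j(m)=0$ and $\Delta_j(m)=0$. Otherwise let $j'$ be the largest such element, so that $\tau_j(m)<p^{j'}$. Since $x_{j'+1}(\xi)\in I'$ and no $\alpha_i$ is an integer, Lemma \ref{l:positions}(1) gives
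\[
\tau_j(-\alpha_i)\ge\tau_{j'+1}(-\alpha_i)\ge\epsilon p^{j'+1}-C\ge p^{j'}.
\]
Hence $\Delta_j(m)\le0$. The lemma now follows from \eqref{eq:valuation}.
\end{proof}

\begin{thm}
\label{t:main}
Let $F$ have admissible parameters in a quadratic field, and let $0<\theta<\frac13$.
\begin{enumerate}
\item[(i)] If $p$ is sufficiently large and its class lies in $B$, then $F$ is integral at both places above $p$.
\item[(ii)] Among the split places with $p\le X$ and with the class of $p$ outside $B$, all but $O\bigl(X\exp(-(\log X)^\theta)\bigr)$ satisfy
\[
\inf_mv_p(A_m)\le-(\log p)^\theta.
\]
\end{enumerate}
\end{thm}
\begin{proof}
In case (i) every $p^{-j}$ is a Landau class, and \eqref{eq:clean} holds for all $j$. So every term of \eqref{eq:valuation} is nonnegative, by Lemma \ref{l:positions}(2).

For (ii), take the intervals $I$ and $I'$ of Lemma \ref{l:badblocks} for each class that is not a Landau class. Choose $g$ so large that each of these intervals contains one of the form $[v/g,(v+1)/g)$ with $v\in\ZZ$. Choose $\theta'$ with $\theta<\theta'<\frac13$, and put $J=\floor{(\log X)^{\theta'}}$. Apply Corollary \ref{c:normal} with exponent $\theta'$, blocks of length $2$, $Q=\varphi(N)$ and $\epsilon=1/(2Qg^2)$.

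Let $\fp$ be a split place outside the exceptional set of that corollary, with $p$ large and not in a class of $B$. Some power $u$ of $p$ is not a Landau class, and $p^{-j}\equiv u\pmod N$ for all $j$ in a certain class modulo $Q$. At least $J/(2Qg^2)$ indices in this class have $x_j(\xi)\in I$ and $x_{j+1}(\xi)\in I'$. By Lemma \ref{l:badblocks}, some $A_m$ has valuation at most $-J/(2Qg^2)$. Since $\theta'>\theta$, for large $X$ this is at most $-(\log X)^\theta$, and the number $O(Xe^{-cJ})$ of exceptions is within the stated bound.
\end{proof}

At inert primes only the rational parameters matter, and we are back in the setting of \cite{Christol} and \cite{CF}. We include the argument for completeness.

\begin{prop}
\label{p:inert}
There is a computable set $B'$ of inert classes such that, for all large inert primes $p$, the series $F$ is integral at $p$ if and only if the class of $p$ lies in $B'$.
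\end{prop}
\begin{proof}
For large inert $p$, the residue of an irrational parameter lies outside $\mathbb F_p$. Its Pochhammer symbols are then units, so we discard it. We form $\Delta$ and $\Delta_j$ from the rational parameters alone. For these, $\xi$ plays no part in the proofs of Lemmas \ref{l:positions} and \ref{l:badblocks}, and the conditions involving $I$ and $I'$ are unnecessary. Let $t$ be the number of rational $\alpha_i$ minus the number of rational $\beta_k$. Then
\[
v_p(A_m)=t\,v_p(m!)+\sum_{j\ge1}\Delta_j(m).
\]
By Lemma \ref{l:positions}(1) we have $\tau_j(-\gamma)\ge p^j/(2N)$, so only the indices with $p^j<2Nm$ contribute.

If $t<0$, then $v_p(A_m)\to-\infty$. If $t=0$, the two lemmas show that $F$ is integral when every power of $p$ is a Landau class for the rational parameters, and unbounded otherwise. If $t>0$ and $p$ is large, then the first term dominates the sum for $m\ge p^2/(2N)$, while for smaller $m$ only $j=1$ contributes. So $F$ is integral exactly when $\Delta_1(m)\ge0$ for $0\le m<p$. This depends only on the relative order of the numbers $\tau_1(-\alpha_i)$ and $\tau_1(-\beta_k)$, and hence only on $p$ modulo $N$.
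\end{proof}

\begin{cor}
\label{c:density}
Let $F$ have admissible parameters in a quadratic field. The set of primes $p$ such that $F$ is integral at every place above $p$ has natural density $(|B|+|B'|)/\varphi(N)$.
\end{cor}
\begin{proof}
The exceptional set in Theorem \ref{t:main} has size $o(X/\log X)$. Combine that theorem with Proposition \ref{p:inert} and the prime number theorem for arithmetic progressions.
\end{proof}

Theorem \ref{t:main} fixes the series and varies the prime. If we instead fix the prime and vary the series, then we can reach infinitely many digits. For an integer $h\ge1$, let $F_h$ be the series with parameters $r_\gamma+hs_\gamma\xi$. These parameters are admissible, and they give the same set $B$. The last part of the next proof is the dilation argument of Alon--Peres \cite{AlonPeres}.

\begin{thm}
\label{t:scaling}
Let $\fp$ be a split place, with $p$ sufficiently large in terms of $F$. If the class of $p$ lies in $B$, then every $F_h$ is bounded at $\fp$. Otherwise $F_h$ is unbounded at $\fp$ for a set of $h$ of natural density one.
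\end{thm}
\begin{proof}
In the first case, Lemma \ref{l:positions}(2) applied with $h\xi$ in place of $\xi$ shows that $\Delta_j(m)\ge0$ for all $m$ once $j$ is large. The finitely many other terms of \eqref{eq:valuation} are each at least $-n$.

In the second case, let $u$ be a power of $p$ that is not a Landau class, and take $I$ and $I'$ from Lemma \ref{l:badblocks}. For large $p$ the open set $U=\{x\in I':\{px\}\in I\}$ is nonempty. Let $j$ run through a class modulo $Q=\varphi(N)$ on which $p^{-j}\equiv u\pmod N$, and let $\Omega\subseteq\RR/\ZZ$ be the set of limit points of the sequence $x_{j+1}(\xi)$. Modulo $1$ we have $x_j(\xi)\equiv px_{j+1}(\xi)$ and $x_j(h\xi)\equiv hx_j(\xi)$. So if $h\Omega$ meets $U$, then infinitely many indices satisfy the conditions of Lemma \ref{l:badblocks} for $h\xi$, and $F_h$ is unbounded.

We claim that $\Omega$ is infinite. By compactness $p^Q\Omega=\Omega$. If $\Omega$ were finite, then multiplication by $p^Q$ would permute it, and some positive integer $l$ would annihilate it. Let $z_j$ be the residue of $l\xi$ modulo $p^{j+1}$ of least absolute value. Then $z_j/p^{j+1}\to0$ along our class. For large $j$ this gives $|z_{j+Q}|<p^{j+1}/2$, and therefore $z_{j+Q}=z_j$. Hence $l\xi\in\ZZ$, which is false.

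Choose a real trigonometric polynomial $f$ that has integral $\epsilon>0$ and is nonpositive outside $U$. Let $\omega_1,\dots,\omega_k$ be distinct points of $\Omega$. For each integer $v\neq0$, the mean square over $h\ge1$ of $k^{-1}\sum_i\e(vh\omega_i)$ is
\[
k^{-2}\,\#\{(i,i'):v\omega_i=v\omega_{i'}\}\le|v|/k.
\]
Thus the mean square of $k^{-1}\sum_if(h\omega_i)-\epsilon$ is $O(1/k)$, with a constant depending only on $f$. This expression is at most $-\epsilon$ whenever $h\Omega$ misses $U$. Such $h$ therefore have upper density $O(1/k)$, and $k$ is arbitrary.
\end{proof}

\section{Gauss series with rational coefficients}
\label{s:gauss}

Suppose that a series ${}_2F_1(\alpha_1,\alpha_2;c;z)$ with complex parameters has irreducible monodromy and rational coefficients. The ratio $A_{m+1}/A_m$ is then a rational function of $m$ defined over $\QQ$, and its numerator $(m+\alpha_1)(m+\alpha_2)$ is coprime to its denominator $(m+c)(m+1)$. So $c$ is rational, and $\alpha_1,\alpha_2$ are either rational or quadratic conjugates. The first case is the subject of \cite{FGM}. We now treat the second.

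\begin{thm}
\label{t:gauss}
Let $F$ be the series \eqref{eq:gauss}, with $c\notin\ZZ_{\le0}$. Let $N$ be a positive common multiple of the discriminant of $\QQ(\sqrt D)$ and the denominators of $a$ and $c$. Then
\[
B=\bigl\{u\in(\ZZ/N\ZZ)^\times\text{ split}:\ 1+\{2u^ja\}\le2\langle u^jc\rangle\text{ for all }j\ge0\bigr\}.
\]
The large primes in these classes divide no denominator of $F$. For each $\theta<\frac13$, all but $O(X\exp(-(\log X)^\theta))$ of the other primes $p\le X$ divide some denominator to a power at least $(\log p)^\theta$. In particular, for every fixed integer $k\ge0$, the set of primes $p$ with $p^kF\in\ZZ_p[[z]]$ has natural density $|B|/\varphi(N)$, whatever the value of $b$.
\end{thm}
\begin{proof}
Take $\xi=b\sqrt D$. For regular $x$, the numbers $P_\pm=\langle ua\mp x\rangle$ lie in $(0,1)$ and differ from $\langle uc\rangle$, while $P_{\beta_2}=1$. So $u$ is a Landau class exactly when $\min(P_+,P_-)<\langle uc\rangle$ for all regular $x$.

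The sum $P_++P_-$ is congruent to $2ua$ modulo $1$ and is less than $2$. Hence $\min(P_+,P_-)\le\frac12(1+\{2ua\})$. There is an $x$ for which both $P_+$ and $P_-$ equal this bound, and regular points come arbitrarily close to it. It follows that $u$ is a Landau class if and only if $1+\{2ua\}\le2\langle uc\rangle$.

At inert primes we are in the case $t=-2$ of the proof of Proposition \ref{p:inert}, so all large inert primes are unbounded. The remaining assertions follow from Theorem \ref{t:main}.
\end{proof}

\begin{rmk}
When $2a\in\ZZ$ the condition defining $B$ reads $\{-u^jc\}\le\frac12$, as in \cite{FHN}. When $2a\notin\ZZ$ it reads $2\{-u^jc\}\le\{-2u^ja\}$. By Theorem \ref{t:scaling}, at each large split prime this condition decides boundedness of \eqref{eq:gauss} for almost all integers $b$.
\end{rmk}

\begin{ex}
Consider ${}_2F_1(\sqrt2,-\sqrt2;\frac23;z)$, with $N=24$. The split classes are $1$, $7$, $17$ and $23$, and the Landau classes are those with $u\equiv1\pmod3$. So $B=\{1,7\}$, and the primes that divide some denominator have density $\frac34$.

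For $p\equiv17$ or $23\pmod{24}$, a digit in an odd position $j$ can produce a denominator when $x_j(\sqrt2)$ lies in $(\frac13,\frac23)$. The first digit accounts for only one third of these primes. For instance, modulo $17$ we have $\sqrt2\equiv\pm6$ and $-\frac23\equiv5$, so $v_{17}(A_6)=-1$. Modulo $23$ we have $\sqrt2\equiv\pm5$ and $-\frac23\equiv7$, and the first digit contributes nothing to any denominator. Theorem \ref{t:gauss} shows that almost all of the remaining two thirds enter the denominators through later digits.
\end{ex}

\section{An application to modular forms}
\label{s:modular}

Series with quadratic parameters arise in the study of vector-valued modular forms, for example in Gottesman's work \cite{Gottesman} on $\Gamma_0(2)$. We describe the simplest case. Let
\[
\lambda(\tau)=16q-128q^2+\cdots\in q\ZZ[[q]],\qquad q=e^{\pi i\tau},
\]
be the usual Hauptmodul for $\Gamma(2)$, and let $F\in\QQ[[z]]$ have admissible parameters in a quadratic field, not all rational. Then $F(\lambda(\tau))$ continues to a component of a vector-valued modular form of weight $0$ for $\Gamma(2)$, whose representation is the hypergeometric monodromy. This representation has infinite image, because some local monodromy has an eigenvalue that is not a root of unity.

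For odd $p$, the substitution $z\mapsto\lambda$ is an isomorphism from $\ZZ_p[[z]]$ to $\ZZ_p[[q]]$. Hence $p^kF(z)$ is $p$-integral if and only if $p^kF(\lambda(\tau))$ is. Theorems \ref{t:main}, \ref{t:scaling} and \ref{t:gauss} and Corollary \ref{c:density} therefore hold with the Fourier coefficients of $F(\lambda(\tau))$ in place of the $A_m$. In particular, the primes that occur in the denominators of this modular form have natural density $1-(|B|+|B'|)/\varphi(N)$.

\begin{thebibliography}{99}

\bibitem{AlonPeres} N.~Alon and Y.~Peres, Uniform dilations, \emph{Geom. Funct. Anal.} 2 (1992), 1--28.

\bibitem{ASD} A.~O.~L. Atkin and H.~P.~F. Swinnerton-Dyer, Modular forms on noncongruence subgroups, \emph{Proc. Sympos. Pure Math.} 19 (1971), 1--25.

\bibitem{BH} F.~Beukers and G.~Heckman, Monodromy for the hypergeometric function ${}_nF_{n-1}$, \emph{Invent. Math.} 95 (1989), 325--354.

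\bibitem{Borel} \'E.~Borel, Sur les chiffres d\'ecimaux de $\sqrt2$ et divers probl\`emes de probabilit\'es en cha\^{\i}ne, \emph{C. R. Acad. Sci. Paris} 230 (1950), 591--593.

\bibitem{CDT} F.~Calegari, V.~Dimitrov and Y.~Tang, The unbounded denominators conjecture, \emph{J. Amer. Math. Soc.} 38 (2025), 627--702.

\bibitem{CF} X.~Caruso and F.~F\"urnsinn, Algorithms for algebraic and arithmetic attributes of hypergeometric functions, arXiv:2601.16105.

\bibitem{Christol} G.~Christol, Fonctions hyperg\'eom\'etriques born\'ees, \emph{Groupe de travail d'analyse ultram\'etrique} 14 (1986/87), exp.~8.

\bibitem{DFI} W.~Duke, J.~B. Friedlander and H.~Iwaniec, Equidistribution of roots of a quadratic congruence to prime moduli, \emph{Ann. of Math.} 141 (1995), 423--441.

\bibitem{Dwork} B.~Dwork, On $p$-adic differential equations IV, \emph{Ann. Sci. \'Ecole Norm. Sup.} 6 (1973), 295--316.

\bibitem{FGM} C.~Franc, T.~Gannon and G.~Mason, On unbounded denominators and hypergeometric series, \emph{J. Number Theory} 192 (2018), 197--220.

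\bibitem{FGGPT} C.~Franc, B.~Gill, J.~Goertzen, J.~Pas and F.~Tu, Densities of bounded primes for hypergeometric series with rational parameters, arXiv:1803.10607.

\bibitem{FHN} C.~Franc, N.~Heisz and H.~Nardone, Density formulas for $p$-adically bounded primes for hypergeometric series with rational and quadratic irrational parameters, arXiv:2412.02523.

\bibitem{Gottesman} R.~Gottesman, The arithmetic of vector-valued modular forms on $\Gamma_0(2)$, \emph{Int. J. Number Theory} 16 (2020), 241--289.

\bibitem{HongWang} S.~Hong and C.~Wang, Criterion for the integrality of hypergeometric series with parameters from quadratic fields, arXiv:1609.09319.

\bibitem{Hooley63} C.~Hooley, On the number of divisors of quadratic polynomials, \emph{Acta Math.} 110 (1963), 97--114.

\bibitem{Hooley64} C.~Hooley, On the distribution of the roots of polynomial congruences, \emph{Mathematika} 11 (1964), 39--49.

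\bibitem{Karatsuba} A.~A. Karatsuba, \emph{Basic Analytic Number Theory}, Springer, 1993.

\bibitem{Postnikov} A.~G. Postnikov, On the sum of characters with respect to a modulus equal to a power of a prime number, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 19 (1955), 11--16.

\bibitem{Toth} \'A.~T\'oth, Roots of quadratic congruences, \emph{Internat. Math. Res. Notices} (2000), no.~14, 719--739.

\bibitem{Wang} C.~Wang, Distribution of residues of an algebraic number modulo ideals of degree one, preprint.

\bibitem{Weil} A.~Weil, On some exponential sums, \emph{Proc. Nat. Acad. Sci. U.S.A.} 34 (1948), 204--207.

\end{thebibliography}

\end{document}
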